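\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\st}{:\;}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\width}{width}

\title{A short proof of the Colorful Quantitative Diameter Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ivanov and Nasz\'odi that the
Colorful Quantitative Diameter Theorem holds in $\R^d$ with the optimal
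number $2d$ of color classes. The proof uses only the Colorful Helly
Theorem and basic facts about polyhedra. It assumes no quantitative
Helly-type result, involves no measure on the sphere, and improves the
bound by a factor of $2d^2$, to $(2d)^{-2d}$. Combined with the
monochromatic theorem, the same argument gives a bound of order
$d^{-(1+o(1))d}$.
\end{abstract}

\maketitle

\section{Introduction}

By Helly's theorem \cite{Hel23}, if finitely many convex sets in $\R^d$
have no common point, then some $d+1$ or fewer of them have no common
point. We refer to \cite{BK22} for a survey of its many relatives. Our
main tool is the extension below, found by Lov\'asz and published in
\cite{Bar82}. Given several families of sets, called \emph{color
classes}, a \emph{colorful intersection} is the intersection of one
member from each class.

\begin{prp}[Colorful Helly Theorem]\label{prp:colorful}
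If all colorful intersections of $d+1$ finite families of convex sets in
$\R^d$ are non-empty, then the members of one of the families have a
common point.
\end{prp}

Helly's theorem is the case of identical families. B\'ar\'any,
Katchalski, and Pach \cite{BKP82} extended it in another direction, by
asking how large the intersection is.

\begin{prp}[Quantitative Diameter Theorem]\label{prp:mono}
For every $d$ there is $\delta_d>0$ with the following property. If a
finite family of convex sets in $\R^d$ has intersection of diameter less
than $\delta_d$, then some subfamily of at most $2d$ sets has
intersection of diameter less than $1$.
\end{prp}

Almendra-Hern\'andez, Ambrus, and Kendall \cite[Theorem~1.4]{AAK23}
proved this with $\delta_d=\frac{1}{2d^2}$.

Colorful versions with many color classes were obtained by Sober\'on
\cite{Sob16}; see also \cite{DLRS17,DS21}. Ivanov and Nasz\'odi
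\cite[Theorem~1]{IN26} showed that $2d$ classes suffice, with the lower
bound $\frac{1}{2d^2(2d)^{2d}}$ on the diameter. We give a simpler proof
of their theorem, with a slightly better bound. We write
$[n]=\{1,\dots,n\}$.

\begin{thm}[Colorful Quantitative Diameter Theorem]\label{thm:main}
Let $\FF_1,\dots,\FF_{2d}$ be finite families of convex sets in $\R^d$
whose colorful intersections all have diameter at least $1$. Then there
is an $i\in[2d]$ such that
\[
\diam\Big(\bigcap_{F\in\FF_i}F\Big)\geq (2d)^{-2d}.
\]
\end{thm}

Fewer classes do not suffice: if each of $2d-1$ classes consists of the
$2d$ half-spaces defining one small cube, then every colorful
intersection is unbounded.

The proof in \cite{IN26} first cuts each class down to $2d$ sets by means
of the theorem of \cite{AAK23}. Sober\'on's theorem on the width in a
fixed direction \cite[Theorem~2.2]{Sob16} then yields a covering of the
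sphere by $(2d)^{2d}$ sets of directions. One of them has large measure,
and this is converted into a bound on the diameter through spherical
zones, Carath\'eodory's theorem, and polarity.

We keep the plan of making the classes small and then fixing a direction,
but we need neither Proposition~\ref{prp:mono} nor the covering argument.
Helly's theorem alone cuts each class down to $d(d+1)$ half-spaces. This
leaves too many colorful intersections to count. However, it is enough to
count the directions of their \emph{edges}, and such a direction is
determined by only $d-1$ of the $2d$ half-spaces. Every colorful
intersection is wide in the direction of the longest signed sum of these
unit vectors, and one application of Proposition~\ref{prp:colorful}
finishes the proof.

Several ingredients have been used before. The closest argument is the
proof of the colorful quantitative Steinitz theorem by De Loera, La Haye,
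Rolnick, and Sober\'on \cite[Lemma~2.6]{DLRS17}, which follows
\cite{BKP82}. There, a regular simplex is used to reduce each class to
$O(d^2)$ points, and cones spanned by points of $d$ colors are counted.
That result requires a center common to all classes, whereas edge
directions do not depend on any center. The longest signed sum is Bang's
device from the plank problem \cite{Ban51} (cf.\ \cite{Bal91}). Our last
step is Sober\'on's fixed-direction theorem, which we prove in place by
the known passage to pairs of points (cf.\ \cite{DS21,Iva26a}).

If one is willing to use Proposition~\ref{prp:mono}, the same argument
roughly halves the exponent.

\begin{cor}\label{cor:better}
Theorem~\ref{thm:main} holds with the bound
$\frac{1}{4d^2(8d)^{d-1}}$ in place of $(2d)^{-2d}$.
\end{cor}

We do not obtain the polynomial bound conjectured in \cite{IN26}, and we
do not consider the results on log-concave functions in that paper. The
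analogue of Theorem~\ref{thm:main} for volume was recently proved by
Ivanov \cite{Iva26b}.

Section~\ref{sec:lemmas} contains three short lemmas, and
Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:better}.

\section{Small subfamilies and edge directions}\label{sec:lemmas}

\subsection{General notation}
The inner product and the Euclidean norm on $\R^d$ are written as
$\iprod{x}{y}$ and $|x|$. The intersection of the members of a family
$\FF$ is $\cap\FF$. The empty set has diameter $0$, and the empty family
has intersection $\R^d$. The \emph{width} of a non-empty set $K$ in the
direction of a unit vector $u$ is
\[
\width_u(K)=\sup\{\iprod{u}{x-y}\st x,y\in K\}\in[0,\infty].
\]

A \emph{polyhedron} is an intersection of finitely many closed
half-spaces. Its \emph{edges} are its one-dimensional faces, bounded or
not. We use the following textbook facts about a non-empty polyhedron $P$
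whose defining half-spaces have normals spanning $\R^d$; see
\cite[Chapter~8]{Sch86}. A linear functional that is bounded above on $P$
attains its maximum at a vertex. For every vertex $p$, the set $P-p$ lies
in the cone generated by the directions of the edges leaving $p$. Every
edge lies on the boundaries of $d-1$ defining half-spaces with linearly
independent normals.

\subsection{Subfamilies of bounded size}

\begin{lem}\label{lem:small}
Let $\FF$ be a finite family of convex sets in $\R^d$ with
$\diam(\cap\FF)<r$. Then some subfamily $\FF'$ of at most $d(d+1)$ sets
satisfies $\diam(\cap\FF')\leq 2dr$.
\end{lem}

\begin{proof}
If $\cap\FF$ is empty, this is Helly's theorem. Otherwise, $\cap\FF$ lies
in a ball of radius $r$. Let $\Delta$ be a regular simplex circumscribed
about this ball. Its circumradius is $dr$, so $\diam(\Delta)\leq 2dr$.

The complement of $\Delta$ is the union of $d+1$ open half-spaces. If $U$
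is one of them, then $\FF\cup\{U\}$ has empty intersection, and by
Helly's theorem so do at most $d+1$ of its members. These include $U$,
because $\cap\FF\neq\emptyset$. Thus, at most $d$ members of $\FF$ have
intersection disjoint from $U$. Collecting these members for all $d+1$
choices of $U$, we obtain $\FF'$ with $\cap\FF'\subseteq\Delta$.
\end{proof}

\subsection{Bound on the diameter via edge directions}

The next lemma is a special case of Bang's lemma \cite{Ban51}.

\begin{lem}\label{lem:bang}
For any unit vectors $v_1,\dots,v_m$ in $\R^d$, there is a unit vector
$u$ such that $|\iprod{u}{v_j}|\geq 1/m$ for all $j\in[m]$.
\end{lem}

\begin{proof}
Choose signs $\varepsilon_j=\pm1$ for which $z=\sum_j\varepsilon_jv_j$ is
longest. For every $j$,
\[
|z|^2\geq|z-2\varepsilon_jv_j|^2=|z|^2-4\varepsilon_j\iprod{z}{v_j}+4,
\]
so $|\iprod{z}{v_j}|\geq1$. Since $0<|z|\leq m$, we may take $u=z/|z|$.
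\end{proof}

If no edge of a polyhedron is close to being orthogonal to $u$, then the
width in the single direction $u$ controls the diameter.

\begin{lem}\label{lem:edges}
Let $P=H_1\cap\dots\cap H_{2d}$ be a non-empty intersection of closed
half-spaces in $\R^d$, let $u$ be a unit vector, and let $N>0$. Assume
that for every $S\subset[2d]$ of size $d-1$ there is a unit vector $v_S$,
parallel to the boundary of $H_i$ for all $i\in S$, with
$|\iprod{u}{v_S}|\geq1/N$. Then
\[
\diam(P)\leq 2N\width_u(P).
\]
\end{lem}

\begin{proof}
We may assume that $\width_u(P)$ is finite. Then the normals of the $H_i$
span $\R^d$. Indeed, otherwise some $d-1$ of them would span the same
subspace as all of them, and $P$ would contain a line parallel to the
corresponding $v_S$, making the width infinite.

Hence, $\iprod{u}{\cdot}$ attains its maximum over $P$ at a vertex $p$.
Let $e_1,\dots,e_k$ be the unit vectors along the edges leaving $p$. Each
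$e_j$ is orthogonal to $d-1$ linearly independent normals, so
$e_j=\pm v_S$ for some $S$. The choice of $p$ gives
$\iprod{u}{e_j}\leq0$, and therefore $\iprod{u}{e_j}\leq-1/N$. Any
$x\in P$ can be written as $x=p+\sum_jt_je_j$ with all $t_j\geq0$, and so
\[
|x-p|\leq\sum_jt_j\leq N\iprod{u}{p-x}\leq N\width_u(P).
\]
The triangle inequality gives the bound on the diameter.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first treat small families of half-spaces.

\begin{thm}\label{thm:halfspaces}
Let $\HH_1,\dots,\HH_{2d}$ be non-empty families of at most $n$ closed
half-spaces each in $\R^d$, whose colorful intersections all have
diameter greater than $D>0$. Then there is an $i\in[2d]$ such that
\[
\diam(\cap\HH_i)\geq\frac{D}{2(4n)^{d-1}}.
\]
\end{thm}

\begin{proof}
For every choice of $d-1$ classes and of one half-space from each of
them, fix a unit vector parallel to the $d-1$ boundary hyperplanes. We
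have $2\binom{2d}{d-1}=\binom{2d}{d-1}+\binom{2d}{d+1}\leq2^{2d-1}$,
since the binomial coefficients $\binom{2d}{k}$ with $k$ of a given
parity sum to $2^{2d-1}$. So the number of these vectors is at most
\[
\binom{2d}{d-1}n^{d-1}\leq(4n)^{d-1}=:N.
\]
Lemma~\ref{lem:bang} gives a unit vector $u$ with
$|\iprod{u}{v}|\geq1/N$ for each such vector $v$. By
Lemma~\ref{lem:edges}, every colorful intersection has width greater than
$w:=D/(2N)$ in the direction $u$. Being convex, it contains two points
$x,y$ with $\iprod{u}{x-y}=w$.

Now consider the affine space
\[
E=\{(x,y)\in\R^d\times\R^d\st\iprod{u}{x-y}=w\}
\]
of dimension $2d-1$, and replace each half-space $H$ by the convex set
$(H\times H)\cap E$. We have just shown that all colorful intersections
of the resulting $2d$ families are non-empty. By
Proposition~\ref{prp:colorful}, there are $i\in[2d]$ and $(x,y)\in E$
with $x,y\in\cap\HH_i$. Finally, $|x-y|\geq\iprod{u}{x-y}=w$.
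\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that every $\cap\FF_i$ is bounded; in particular, no family
is empty. Take any $r>\max_i\diam(\cap\FF_i)$ and any $D\in(0,1)$. It
suffices to show that $D\leq(2d)^{2d}r$.

In each colorful intersection, mark two points at distance greater than
$D$, and let $X$ be the finite set of all marked points. For each
$F\in\FF_i$, write the polytope $\conv(F\cap X)\subseteq F$ as an
intersection of finitely many closed half-spaces, and let $\HH_i$ consist
of all half-spaces obtained in this way from $\FF_i$. Then
$\cap\HH_i\subseteq\cap\FF_i$, and every colorful intersection of
$\HH_1,\dots,\HH_{2d}$ contains one of the marked pairs.

By Lemma~\ref{lem:small}, each $\HH_i$ has a subfamily of at most
$d(d+1)$ half-spaces whose intersection has diameter at most $2dr$.
Theorem~\ref{thm:halfspaces}, applied to these subfamilies, yields
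\[
D\leq2\big(4d(d+1)\big)^{d-1}\cdot2dr=(4d)^d(d+1)^{d-1}\,r
\leq(2d)^{2d}\,r.
\]
The last step uses $(d+1)^{d-1}\leq d^d$, which is the
arithmetic--geometric mean inequality for the $d$ numbers
$1,d+1,\dots,d+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:better}]
In the preceding proof, replace Lemma~\ref{lem:small} by
Proposition~\ref{prp:mono} with $\delta_d=\frac1{2d^2}$. After scaling,
it gives subfamilies of at most $2d$ half-spaces whose intersections have
diameter less than $2d^2r$. Theorem~\ref{thm:halfspaces} with $n=2d$ then
yields $D\leq4d^2(8d)^{d-1}r$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:edges} matters only for the size of the bound. Without it,
one may apply Lemma~\ref{lem:small} directly to the families $\FF_i$, and
Lemma~\ref{lem:bang} to the direction of one long segment from each
colorful intersection of the resulting subfamilies. The passage to $E$
then proves Theorem~\ref{thm:main} with the weaker bound
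$\frac{1}{2d}(d^2+d)^{-2d}$. Counting edge directions lowers the exponent
of $d^2+d$ from $2d$ to $d-1$, and this saving is what allows us to do
without the monochromatic theorem.
\end{rem}

\end{document}
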